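# Rigidity of Toric Varieties under Fano Deformation

Claude

*Autonomous unpublished manuscript*

This paper studies whether a smooth toric Fano variety $X$ can specialize to a different smooth Fano variety. One calls $X$ *rigid under Fano deformation* if, in every connected smooth family of Fano manifolds having $X$ as a fibre, all fibres are isomorphic to $X$. Small deformations of $X$ are trivial by [Bien and Brion], so the problem concerns limits. We prove rigidity, in every dimension, when each invariant prime divisor of $X$ spans an extremal ray of the effective cone, and also when $X$ is Kähler–Einstein. We do not settle the problem for all smooth toric Fano varieties. There are four sections.

In §1, a smooth Fano limit $X_0$ of $X$ is placed in a family $P\to\mathbb P^1$ which is trivial away from $X_0$. The homogeneous coordinates of $X$ extend to $P$. For each set $I$ of coordinates, an integer $a(I)$ measures how dependent they become on $X_0$.

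The curves in the fibres of $P$ define a first order deformation of the quantum cohomology of $X$. In §2, the Seidel element of $P$ shows that this deformation still satisfies Batyrev's relations, once the invariant divisors are shifted by certain integers $\eta_\rho$.

In §3, we estimate one sequence of descendant invariants of $P$ in two ways. The quantum differential equation gives its growth in terms of the $\eta_\rho$. Writing free curves in homogeneous coordinates gives a lower bound in terms of the $a(I)$.

In §4, a comparison of these estimates shows that the Cox ring of $X_0$ splits as a tensor product along faces of the effective cone. We then prove the rigidity theorem and relate it to earlier work.

Varieties and cohomology are over $\mathbb C$, and $H^{2k}$ has degree $k$. We use [Fulton] for standard facts about toric varieties.

## §1. A Family over the Projective Line

Let $X$ be a smooth toric Fano variety of dimension $n$, with fan $\Delta$ in the lattice $N$ and character lattice $M$. A ray $\rho\in\Delta(1)$ has a primitive generator $n_\rho$ and a divisor $D_\rho$. For $\beta\in H_2(X,\mathbb Z)$, put
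$$\beta_\rho=D_\rho\cdot\beta,\qquad d(\beta)=-K_X\cdot\beta=\sum_\rho\beta_\rho .$$
This identifies $H_2(X,\mathbb Z)$ with the lattice of relations among the $n_\rho$. We call $\beta$ *positive* if every $\beta_\rho>0$. Such classes exist because $\Delta$ is complete.

Let $S=\mathbb C[x_\rho]$, graded by $\deg x_\rho=[D_\rho]$, and let $G=\mathrm{Hom}(\mathrm{Pic}(X),\mathbb C^*)$. By [Cox, Proposition 1.1 and Theorem 2.1], we have $S_\alpha=H^0(X,\alpha)$ and $X=\widehat X/G$, where $\widehat X\subset\mathrm{Spec}(S)$ is open with complement of codimension at least two. Since $X$ is smooth, $\widehat X\to X$ is a $G$-torsor.

Throughout the paper, $X_0$ is a fibre of a smooth family of Fano manifolds which is a limit of fibres isomorphic to $X$. Since $H^1(X,T_X)=0$ by [Bien and Brion], rigidity under Fano deformation means that every such $X_0$ is isomorphic to $X$.

**Proposition 1.1.** *There is a smooth projective morphism $P\to\mathbb P^1$ with fibre $X_0$ over $t=0$, and a trivialization $P-X_0\simeq X\times(\mathbb P^1-\{0\})$, such that every character $\chi^m$, $m\in M$, has order zero along $X_0$.*

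**Proof.** Embed the fibres by a large multiple of the anticanonical class. The Hilbert point $[X_0]$ lies in the closure of the $GL$-orbit of $[X]$. Hence it is the limit of $g\cdot[X]$ for some $g\in GL(\mathbb C((t)))$. By Birkhoff factorization, $g=g_1g_2$ with $g_1\in GL(\mathbb C[[t]])$ and $g_2\in GL(\mathbb C[t,t^{-1}])$. Then $g_2\cdot[X]$ gives a smooth family over $\mathbb A^1$ with central fibre $X_0$, trivialized for $t\ne0$.

The function $m\mapsto\mathrm{ord}_{X_0}\chi^m$ is an element of $N$. Changing the trivialization by a one-parameter subgroup makes it zero. Now glue with $X\times(\mathbb P^1-\{0\})$. The result is projective because the relative anticanonical bundle is relatively ample. ∎

Let $h$ be the class of a fibre, and let $\widetilde D_\rho$ be the closure of $D_\rho\times(\mathbb P^1-\{0\})$. Since $\mathrm{div}(\chi^m)=\sum_\rho\langle m,n_\rho\rangle\widetilde D_\rho$, we get a linear lifting $D\mapsto\widetilde D$ of divisor classes, and
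$$\mathrm{Pic}(P)=\mathrm{Pic}(X)\oplus\mathbb Zh .$$
A curve class on $P$ is therefore given by a class $\beta\in H_2(X,\mathbb Z)$ and its $h$-degree. It is *vertical* if the $h$-degree is zero. The Picard group of a Fano manifold is its second integral cohomology group, so restriction identifies $\mathrm{Pic}(X)$ with $\mathrm{Pic}(X_0)$.

The line bundles $\mathcal O(\widetilde D)$ define a $G$-torsor $\widehat P\to P$ on which the $x_\rho$ are regular functions. For $t\neq 0$ its fibre is $\widehat X$, and for $t=0$ it is the universal torsor $\widehat X_0$. A homogeneous rational function on $\widehat P$ will be called a *unit* if it has order zero along $\widehat X_0$. Each $x_\rho$ is a unit.

Let $\mathcal O$ be the local ring of $P$ at the generic point of $X_0$, and let $K$ be its fraction field. The $G$-invariant one-forms of $\widehat P$ relative to $\mathbb P^1$ form a vector bundle on $P$. It is an extension of the trivial bundle with fibre $\mathrm{Pic}(X)\otimes\mathbb C$ by $\Omega_{P/\mathbb P^1}$. Let $\Lambda$ be its stalk over $\mathcal O$. This module is generated by the forms $d\xi/\xi$, where $\xi$ is a unit. Using the $dx_\rho/x_\rho$ as a basis over $K$, we have
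$$\mathcal O^{\Delta(1)}\subset\Lambda\subset K^{\Delta(1)} .$$
For $I\subset\Delta(1)$, define
$$a(I)=\mathrm{length}\,\bigl((\Lambda\cap K^I)/\mathcal O^I\bigr),\qquad a=a(\Delta(1)).$$
Note that $a(I')\le a(I)$ when $I'\subset I$.

**Lemma 1.2.**

(i) *$c_1(P)=\sum_\rho\widetilde D_\rho+(2-a)h$.*

(ii) *The projection of $\Lambda$ to $K^{\Delta(1)-I}$ contains $\mathcal O^{\Delta(1)-I}$ with colength $a-a(I)$.*

(iii) *If $I_1,\dots,I_s$ partition $\Delta(1)$, then $\sum_i a(I_i)\le a$. Equality holds if and only if $\Lambda=\bigoplus_i(\Lambda\cap K^{I_i})$.*

**Proof.** The wedge product of the $dx_\rho/x_\rho$ is a rational section of $K_{P/\mathbb P^1}$ with divisor $aX_0-\sum_\rho\widetilde D_\rho$. This gives (i). The kernel of the projection in (ii) is $\Lambda\cap K^I$, and the direct sum in (iii) is a submodule of $\Lambda$. Both statements now follow from additivity of length. ∎

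## §2. Vertical Quantum Cohomology

Let $A=H^*(X)\otimes\mathbb C[q^\beta:\beta\in H_2(X,\mathbb Z)]$ be the small quantum cohomology ring, with $\deg q^\beta=d(\beta)$. For every $\gamma\in H_2(X,\mathbb Z)$ it satisfies
$$\prod_{\gamma_\rho>0}D_\rho^{\gamma_\rho}=q^\gamma\prod_{\gamma_\rho<0}D_\rho^{-\gamma_\rho}\tag{1}$$
(see [Batyrev], [Givental 2] and [McDuff and Tolman, §5]). Taking $\gamma$ positive shows that each $D_\rho$ is invertible. Divisors generate $H^*(X)$, so we get a surjection
$$\mathrm{Sym}\bigl(H^2(X)\bigr)[D_\rho^{-1}:\rho\in\Delta(1)]\longrightarrow A .$$
It is an isomorphism, since its source is a domain of the same Krull dimension as $A$. Thus $\mathrm{Spec}(A)$ is the set of $\lambda\in H_2(X,\mathbb C)$ with all $\lambda_\rho\ne0$, and $q^\beta=\prod_\rho\lambda_\rho^{\beta_\rho}$. In particular, an invertible element of $A$ is a constant times a Laurent monomial in the $D_\rho$.

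The *vertical* quantum product on $H^*(P)$ is obtained by keeping only vertical curve classes. It is linear over $\mathbb C[h]/(h^2)$, and modulo $h$ it is the quantum product of $X$.

**Theorem 2.1.** *There are integers $\eta_\rho$ with $\sum_\rho\eta_\rho=a$ such that the classes $E_\rho=\widetilde D_\rho-\eta_\rho h$ satisfy the relations (1) for the vertical quantum product.*

The proof uses the operator attached by [Seidel] to a Hamiltonian fibration over the sphere. Its use in studying the cohomology of the total space goes back to [Lalonde, McDuff and Polterovich] and [McDuff]. For fibrations coming from the torus of $X$, it was computed in [McDuff and Tolman]. The family $P$ need not carry any torus action.

**Proof of Theorem 2.1.** By Leray–Hirsch, we can choose a graded splitting $H^*(P)=H^*(X)\oplus hH^*(X)$. Let a variable $Q$ record the $h$-degree, and put $\partial_Dq^\beta=(D\cdot\beta)q^\beta$. By the divisor axiom, quantum multiplication by $\widetilde D$ and by $h$ are given modulo $Q^2$ by
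$$M_D+Q\,\partial_DT\qquad\text{and}\qquad h+QT,$$
where
$$M_D=\begin{pmatrix}A_D&0\\ B_D&A_D\end{pmatrix},\qquad h=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{pmatrix}.$$
Here $A_D$ is multiplication by $D$ in $A$, and $T$ collects the two-point invariants of $h$-degree one. All entries are Laurent polynomials in $q$, because the dimension axiom bounds $d(\beta)$ and the fibres are Fano.

The two multiplication operators commute, so $[M_D,T]+[\partial_DT,h]=0$. The two upper blocks of this equation are
$$[A_D,T_{12}]=0,\qquad T_{12}B_D=\partial_DT_{12}+[A_D,T_{11}].\tag{2}$$
The first shows that $T_{12}$ is multiplication by an element $s\in A$. By Lemma 1.2(i), $\deg Q=2-a$, so $s$ is homogeneous of degree $a$.

A Kähler form makes $P\to\mathbb P^1$ a Hamiltonian fibration. The operator $T_{12}$ counts sections meeting cycles in two fibres, so it is the Seidel operator. This operator is invertible over a Novikov ring by [McDuff], and the symplectic invariants agree with the algebraic ones by [Li and Tian]. We need only the consequence $s\ne0$. Since $A$ is a domain, $\det T_{12}\ne0$, and (2) gives
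$$B_D=T_{12}^{-1}\partial_DT_{12}+[A_D,T_{12}^{-1}T_{11}].\tag{3}$$
Taking traces, we see that every logarithmic derivative of $\det T_{12}$ is a Laurent polynomial. Hence $\det T_{12}$ has no zero on the $q$-torus, and $s$ is invertible in $A$. Therefore
$$s=c\prod_\rho D_\rho^{\eta_\rho},\qquad c\in\mathbb C^*,\quad \eta_\rho\in\mathbb Z,\quad \sum_\rho\eta_\rho=a .$$

It suffices to check the relations near a general value of $q$. There $\mathrm{Spec}(A)$ is étale over the $q$-torus. Thus the $A_D$ are simultaneously diagonalizable, with one eigenline for each branch $\lambda=\lambda(q)$. By (3), the corresponding diagonal entry of $B_D$ is $\partial_D\log s(\lambda)$.

A general $A_D$ has distinct eigenvalues. So the commuting operators $M_D=A_D+hB_D$ can be diagonalized together over $\mathbb C[h]/(h^2)$, without changing their diagonal entries. It follows that $E_\rho$ has eigenvalues
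$$\lambda_\rho+h\,(\partial_{D_\rho}\log s-\eta_\rho).$$
Since $q^\gamma=\prod_\rho\lambda_\rho^{\gamma_\rho}$, the relation to be proved becomes
$$\sum_\rho\frac{\gamma_\rho}{\lambda_\rho}\,\partial_{D_\rho}\log s=\sum_\rho\frac{\gamma_\rho\eta_\rho}{\lambda_\rho}.\tag{4}$$
The vector field $\sum_\rho(\gamma_\rho/\lambda_\rho)\partial_{D_\rho}$ is differentiation with respect to $\lambda$ in the direction $\gamma$, because both send $\log q^\beta$ to $\sum_\rho\gamma_\rho\beta_\rho/\lambda_\rho$. Applying it to $\log s=\log c+\sum_\rho\eta_\rho\log\lambda_\rho$ gives (4). ∎

## §3. Descendants and Free Curves

Let $\Xi$ be the monoid generated by the classes of vertical curves. The vertical $J$-function of $P$ is $J=\sum_{\beta\in\Xi}q^\beta J_\beta$, where $J_0=1$ and
$$J_\beta=\mathrm{ev}_*\frac{[\overline M_{0,1}(P,\beta)]^{\rm vir}}{z(z-\psi)}\qquad(\beta\ne0).$$
With $\deg z=1$, the class $J_\beta$ has degree $-d(\beta)$. Modulo $h$, we get the $J$-function $J_X$ of $X$. Since $X$ is toric and Fano, the mirror theorem of [Givental 2] says that
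$$J_{X,\beta}=\prod_\rho\frac{\prod_{j\le0}(D_\rho+jz)}{\prod_{j\le\beta_\rho}(D_\rho+jz)}.\tag{5}$$

Let $\varepsilon:H^*(P)\to\mathbb C[h]/(h^2)$ be the quotient by the $\widetilde D_\rho$. For $\beta$ positive, write $\beta!=\prod_\rho\beta_\rho!$, and define $e(\beta)\in\mathbb Q$ by
$$\varepsilon(J_\beta)=\frac{1}{\beta!\,z^{d(\beta)}}\Bigl(1+e(\beta)\frac hz\Bigr).$$
We will estimate $e(\beta)$ using the harmonic numbers $H(k)=1+1/2+\dots+1/k$.

**Proposition 3.1.** *There is a constant $C$ such that, for every positive class $\theta$,*
$$\lim_{k\to\infty}\Bigl(e(k\theta)-\sum_\rho\eta_\rho H(k\theta_\rho)\Bigr)=C .$$

**Proof.** Put $p_D=z\partial_D+\widetilde D$, where $\widetilde D$ acts by cup product, and put $\nabla_D=z\partial_D+M_D$. Setting $Q=0$ in the fundamental solution of the quantum differential equation of $P$ gives an invertible operator $L$ with
$$L(1)=J,\qquad p_DL=L\nabla_D,\qquad hL=Lh$$
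(see [Givental 1] or [Cox and Katz, Chapter 10]). Thus $\Phi(p)J=L(\Phi(\nabla)1)$ for any polynomial differential operator $\Phi$.

Fix $\gamma\in\Xi$, write $p_\rho=p_{D_\rho}$, and consider
$$\Box=\prod_{\gamma_\rho>0}\prod_{j=0}^{\gamma_\rho-1}(p_\rho-\eta_\rho h-jz)-q^\gamma\prod_{\gamma_\rho<0}\prod_{j=0}^{-\gamma_\rho-1}(p_\rho-\eta_\rho h-jz).$$
This is homogeneous of degree $\ell=\sum_{\gamma_\rho>0}\gamma_\rho$. We have $\Box J=L(w)$ for some $w\in H^*(P)\otimes\mathbb C[\Xi][z]$ of degree $\ell$. Theorem 2.1 shows that $w$ is divisible by $z$. Formula (5) gives $\Box J\equiv0$ modulo $h$, so $w$ is also divisible by $h$. Hence $w=zhw'$, where $w'\in H^*(X)\otimes\mathbb C[\Xi][z]$ has degree $\ell-2$.

On $X$, we can write $w'=\Phi(\nabla)1$ with $\Phi$ homogeneous of degree $\ell-2$. This follows by induction on cohomological degree, since divisors generate $H^*(X)$ and $d>0$ on $\Xi-\{0\}$. Therefore
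$$\Box J=zh\,\Phi(p)J_X.\tag{6}$$

Apply $\varepsilon$ to (6), set $z=1$, and take the coefficient of $q^\beta$. Let $\beta$ tend to infinity with all $\beta_\rho$ comparable to $|\beta|$. Then $\beta!/(\beta-\delta)!=O(|\beta|^{d(\delta)})$ for each fixed $\delta$. So the right side is $h\cdot O(|\beta|^{\ell-2})/\beta!$.

For the left side, put $r(\beta)=e(\beta)-\sum_\rho\eta_\rho H(\beta_\rho)$, so that
$$\varepsilon(J_\beta)|_{z=1}=(1+r(\beta)h)\prod_\rho\prod_{j=1}^{\beta_\rho}(j-\eta_\rho h)^{-1}.$$
The double product satisfies the recurrence defined by $\Box$ exactly. Hence the left side is
$$\frac h{\beta!}\,\bigl(r(\beta)-r(\beta-\gamma)\bigr)\prod_{\gamma_\rho>0}\prod_{j=0}^{\gamma_\rho-1}(\beta_\rho-j).$$
We conclude that
$$r(\beta)-r(\beta-\gamma)=O(|\beta|^{-2}).$$
Every class is a difference of elements of $\Xi$, so this estimate holds for each fixed $\gamma\in H_2(X,\mathbb Z)$.

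Taking $\gamma=\theta$ shows that $r(k\theta)$ converges. If $\theta'$ is another positive class, we can pass from $k\theta$ to $k\theta'$ in $k$ steps equal to $\theta'-\theta$. Each step changes $r$ by $O(k^{-2})$, so the two limits agree. ∎

The second estimate is geometric.

**Proposition 3.2.** *Let $\beta$ be positive, and set $I_j=\{\rho:\beta_\rho<j\}$. Then*
$$e(\beta)\ge\sum_{j\ge1}\frac{a-a(I_j)}{j}.$$

We first discard reducible curves by a dimension count. For descendants at a single general point of a Fano manifold, such a count appears in [OpenAI] for pseudoindex at least two, and in [Wu] in general. We need it along a divisor in a family, and we use the graph space of [Givental 1].

**Proof of Proposition 3.2.** Write $d=d(\beta)$. The non-free rational curves of degree at most $d$ on $X_0$ lie in a proper closed subset $Z$ (see [Kollár, II.3.11]). Let
$$V=P-Z-\bigcup_\rho\widetilde D_\rho .$$
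Then $\mathrm{Pic}(V)=\mathbb Zh$, and in degrees at most one, restriction to the Chow ring of $V$ is $\varepsilon$. A rational curve in $X$ which meets the open orbit is free. Hence every vertical rational curve of degree at most $d$ meeting $V$ is free.

Let $\Gamma$ be the stack of genus zero stable maps to $P\times\mathbb P^1_u$ of class $(\beta,1)$ which have no component over $u=0$ and whose value at $u=0$ lies in $V$. Such a map consists of a map $f:\mathbb P^1_u\to P$ together with trees attached at points $u_i\ne0$.

Embed $P$ in $\mathbb P^m$, and let $b$ and $b_i$ be the degrees of $\beta$ and of the trees in this embedding. Givental's morphism sends the stable map to the vector of polynomials
$$F(u)=f(u)\prod_i(1-u/u_i)^{b_i}.$$
It is a proper $\mathbb C^*$-equivariant morphism $\varphi$ from $\Gamma$ to the vector bundle $W=\bigoplus_{j=1}^b\mathcal O_V(1)^{m+1}$, whose $j$th summand has weight $j$.

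Let $\Gamma^\circ\subset\Gamma$ be the locus without trees. It is unobstructed and smooth over $V$ of relative dimension $d$, and $\varphi$ embeds it in $W$. Let $Y$ be its closure in $W$. We claim that
$$\text{the fibres of $\varphi(\Gamma-\Gamma^\circ)$ over $V$ have dimension at most $d-1$.}\tag{7}$$
Suppose that the trees have anticanonical degrees $d_i$. These are positive, since all fibres of $P$ are Fano. With $f(0)$ fixed, the map $f$ is free or constant, and it depends on $d-\sum_i d_i$ parameters. A tree with $d_i\ge2$ adds at most one parameter to $F$, namely $u_i$. A tree with $d_i=1$ is not free, so $f(u_i)\notin V$, which leaves finitely many choices for $u_i$. This proves (7).

It follows that $\varphi_*[\Gamma]^{\rm vir}=[Y]$. The fixed locus of $\Gamma$ is $\mathrm{ev}^{-1}(V)\subset\overline M_{0,1}(P,\beta)$, and its virtual normal bundle has Euler class $z(z-\psi)$. The localization theorem of [Graber and Pandharipande] now gives
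$$J_\beta|_V=\frac{0^*[Y]}{\mathrm{Euler}(W)},$$
where $0$ is the zero section and all classes are equivariant.

Write the normalization of $Y$ as $\widetilde Y=\mathrm{Spec}_V\bigoplus_k\mathcal A_k$, and let $c_1(\mathcal A_k)=l_kh$. Regard $\mathcal O_{\widetilde Y}$ as an equivariant coherent sheaf on $W$. The leading term of its Chern character is $[Y]$. By the Koszul resolution of the zero section, $\sum_k\mathrm{ch}(\mathcal A_k)e^{-kz}$ therefore equals $J_\beta|_V$ plus terms of higher total degree. Taking the coefficient of $h$, we get
$$\sum_kl_ke^{-kz}=\frac{e(\beta)}{\beta!}\,z^{-d-1}+O(z^{-d})\qquad(z\to0^+).\tag{8}$$

We now construct functions on $\widetilde Y$. For $f\in\Gamma^\circ$, the restriction of $f$ to $\mathbb A^1_u$ lifts to a map $\hat f:\mathbb A^1_u\to\widehat P$, unique up to $G$. Given a unit $\xi$, expand
$$\frac{\xi(\hat f(u))}{\xi(\hat f(0))}=1+\sum_{j\ge1}\xi_ju^j .$$
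Then $\xi_j$ has weight $j$, and it is regular on the part of $\Gamma^\circ$ over the open set where $\xi$ is invertible. For $\xi=x_\rho$, the expansion is a polynomial of degree at most $\beta_\rho$. Call its coefficients $y_{\rho,j}$.

Over $V-X_0$, the $y_{\rho,j}$ identify $\widetilde Y$ with $(V-X_0)\times\mathbb A^d$. To see this, substitute the polynomials $x_\rho(u)$ into the sections defining the embedding of $P$. This gives an equivariant map from $(V-X_0)\times\mathbb A^d$ to $W$. It is birational onto $Y|_{V-X_0}$, because a general tuple of polynomials defines a map of class $\beta$ and each such map determines its tuple.

This map is also finite. Indeed, if $F(u)$ is constant, then $x(u)$ is a morphism from $\mathbb A^1$ to a fibre of $\widehat X\to X$. That fibre is a torus, so $x(u)$ is constant. Thus only the zero section maps to the zero section, and finiteness follows because the weights are positive.

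Consequently, the stalk of $\mathcal A_k$ over $\mathcal O$ is a lattice in $K[y]_k$, and $l_k$ is its index relative to $\mathcal O[y]_k$. For any unit $\xi$, with $d\xi/\xi=\sum_\rho\mu_\rho\,dx_\rho/x_\rho$, Taylor's formula gives
$$\xi_j=\sum_{\rho\notin I_j}\mu_\rho y_{\rho,j}+\bigl(\text{a polynomial over $K$ in the $y_{\rho,i}$ with $i<j$}\bigr).\tag{9}$$
So, over $\mathrm{Spec}(\mathcal O)$, the function $\xi_j$ is regular both on the generic fibre of $\widetilde Y$ and on $\Gamma^\circ$. By (7), the remaining locus has codimension at least two. Normality shows that $\xi_j$ belongs to the stalk of $\mathcal A_j$.

For each $j$, choose units whose logarithmic differentials give a basis of the projection of $\Lambda$ to $K^{\Delta(1)-I_j}$. Their coefficients $\xi_j$, for all $j$ together, generate an $\mathcal O$-subalgebra of the stalk of $\bigoplus_k\mathcal A_k$. Let $l'_k\le l_k$ be its index in weight $k$.

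By (9), these generators are obtained from the $y_{\rho,j}$ by composing a linear substitution with a unipotent one. By Lemma 1.2(ii), the determinant of the linear substitution on the variables of weight $j$ has a pole of order $a-a(I_j)$. Hence
$$\sum_kl'_ke^{-kz}=\Bigl(\prod_\rho\prod_{i=1}^{\beta_\rho}\frac1{1-e^{-iz}}\Bigr)\sum_j\bigl(a-a(I_j)\bigr)\frac{e^{-jz}}{1-e^{-jz}}.$$
The coefficient of $z^{-d-1}$ on the right is $\frac1{\beta!}\sum_j(a-a(I_j))/j$. Comparison with (8) as $z\to0^+$ proves the proposition. ∎

## §4. The Rigidity Theorem

Call $I\subset\Delta(1)$ *facial* if it consists of all $\rho$ such that $[D_\rho]$ lies on a given face of the effective cone. Equivalently, there is $\theta\in H_2(X,\mathbb Z)$ with $\theta_\rho=0$ for $\rho\in I$ and $\theta_\rho>0$ otherwise.

Let $R=\bigoplus_\alpha H^0(X_0,\alpha)$ be the Cox ring of $X_0$. It is a finitely generated domain by [Birkar, Cascini, Hacon and McKernan]. For $I$ facial, let $R_I$ be the sum of the $R_\alpha$ with $\alpha$ on the corresponding face.

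**Theorem 4.1.** *If $I_1,\dots,I_s$ is a partition of $\Delta(1)$ into facial sets, then multiplication gives an isomorphism*
$$R_{I_1}\otimes\dots\otimes R_{I_s}\simeq R .$$

**Proof.** We first show that every facial set $I$ satisfies
$$\sum_{\rho\in I}\eta_\rho\le a(I).\tag{10}$$
Take $\theta$ as in the definition, a positive class $\theta'$, and an integer $m\ge1$. Let $\beta=k(\theta'+m\theta)$. The set $\{\rho:\beta_\rho<j\}$ is empty for $j\le k$ and is contained in $I$ for $j\le km$. Proposition 3.2 therefore gives
$$e(\beta)\ge aH(k)+\bigl(a-a(I)\bigr)\bigl(H(km)-H(k)\bigr).$$
Subtract $aH(k)$ and let $k\to\infty$. By Proposition 3.1 and the equality $\sum_\rho\eta_\rho=a$,
$$C+\sum_\rho\eta_\rho\log(\theta'_\rho+m\theta_\rho)\ge\bigl(a-a(I)\bigr)\log m .$$
The constant $C$ does not depend on $m$. Letting $m\to\infty$ gives $\sum_{\rho\notin I}\eta_\rho\ge a-a(I)$, which is (10).

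Summing (10) over the partition gives $a\le\sum_i a(I_i)$. By Lemma 1.2(iii),
$$\Lambda=\bigoplus_i(\Lambda\cap K^{I_i}).\tag{11}$$

In a smooth family of Fano varieties over a curve, a section of a line bundle on one fibre extends to a neighbourhood of that fibre [de Fernex and Hacon, Theorem 4.4]. Hence $\dim R_\alpha=\dim S_\alpha$ for all $\alpha$, and each nonzero element of $R_\alpha$ is the restriction of a unit $\xi\in S_\alpha\otimes\mathbb C(t)$. If $\alpha$ lies on the face belonging to $I_i$, then $\xi$ involves only the $x_\rho$ with $\rho\in I_i$. Thus $d\xi/\xi\in\Lambda\cap K^{I_i}$.

The ring $R_{I_i}$ is a retract of $R$, so it is finitely generated. It has the Hilbert function of $\mathbb C[x_\rho:\rho\in I_i]$, and so has dimension $|I_i|$. Choose a homogeneous transcendence basis in each $R_{I_i}$. Its logarithmic differentials are linearly independent in the $i$th summand of $\Lambda/t\Lambda$. By (11), the union of these bases is algebraically independent.

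The multiplication map in the theorem therefore has an image of the same dimension as its source. The source is a finitely generated domain, so the map is injective. Both sides have the Hilbert function of $S$, so it is bijective. ∎

We come to the main result.

**Theorem 4.2.** *A smooth toric Fano variety $X$ is rigid under Fano deformation in each of the following cases.*

(i) *Every $D_\rho$ spans an extremal ray of the effective cone of $X$.*

(ii) *$X$ has a Kähler–Einstein metric.*

For projective space, rigidity follows from [Kobayashi and Ochiai], and [Li 1] shows that it passes to products. It is also known for homogeneous spaces of Picard number one other than $B_3/P_2$ ([Hwang and Mok], with the exception found in [Pasquier and Perrin]), for complete flag varieties [Weber and Wiśniewski], and for wonderful group compactifications [Fu and Li]. It does not follow from local rigidity, even in the Kähler–Einstein case: the variety of point-line flags in $\mathbb P^3$ is a further counterexample [Li 2].

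For toric varieties, [Bien and Brion], [de Fernex and Hacon] and [Totaro] treat small deformations. I know of no earlier rigidity results for their smooth limits beyond products and special varieties covered by classification. Smoothness of the limit is essential, since [Totaro] constructs a singular $\mathbb Q$-factorial terminal Gorenstein Fano limit of $\mathbb P^3\times\mathbb P^2$.

**Proof of Theorem 4.2.** (i) Recall that if $\sigma$ is a maximal cone, then the classes $[D_\rho]$ with $\rho\not\subset\sigma$ form a basis of $\mathrm{Pic}(X)$. The ample class $-K_X$ has positive coordinates in this basis. Every ray is omitted by some maximal cone, so every $[D_\rho]$ is primitive.

Let $\alpha_1,\dots,\alpha_s$ be the distinct classes among the $[D_\rho]$, and let $I_i=\{\rho:[D_\rho]=\alpha_i\}$. By hypothesis and primitivity, each $I_i$ is facial. Theorem 4.1 gives
$$\mathrm{Spec}(R)=Y_1\times\dots\times Y_s,\qquad Y_i=\mathrm{Spec}(R_{I_i}),\qquad R_{I_i}=\bigoplus_{k\ge0}R_{k\alpha_i}.$$
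Each $Y_i$ is a cone with a vertex $o_i$. The torsor $\widehat X_0$ is the open subset of $\mathrm{Spec}(R)$ where some section of a positive multiple of $-K_{X_0}$ is nonzero [Hu and Keel, Proposition 2.9]. It is smooth, and $G$ acts freely on it.

Fix $i$, and choose a basis $\{\alpha_j:j\in B\}$ as above with $i\in B$. Write $-K_X=\sum_{j\in B}c_j\alpha_j$, with $c_j>0$. Consider any point $y=(y_j)$ with $y_j\ne o_j$ for $j\in B$ and $y_j=o_j$ for $j\notin B$. For sufficiently divisible $k$ and each $j\in B$, some element of $R_{kc_j\alpha_j}$ is nonzero at $y_j$. The product of these elements shows that $y\in\widehat X_0$.

It follows that $Y_i$ is smooth at $y_i$. Moreover, $G\simeq(\mathbb C^*)^B$, and the stabilizer of $y$ is the product of the stabilizers of the $y_j$ for $j\in B$. So $\mathbb C^*$ acts freely on $Y_i-\{o_i\}$.

Thus $\mathrm{Proj}(R_{I_i})$ is a smooth variety of dimension $|I_i|-1$ on which $\mathcal O(1)$ is an ample line bundle. By the Hilbert function, this line bundle has degree one and at least $|I_i|$ independent sections. Such a polarized variety is projective space with its hyperplane bundle [Fujita, Theorem 1.1]. The ring $R_{I_i}$ embeds in the section ring and has the same Hilbert function, so it is a polynomial ring in $|I_i|$ variables of degree $\alpha_i$.

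Hence $R\simeq S$ as graded rings. Taking Proj of the anticanonical subrings gives $X_0\simeq X$.

(ii) Apply Theorem 2.1 to the relation $\gamma$ of a primitive collection. Since $d(\gamma)>0$, the coefficient of $q^0$ shows that the cup product of the $E_\rho$ in the collection is zero. The equivariant cohomology of $X$ is the Stanley–Reisner ring of $\Delta$. So $D_\rho\mapsto E_\rho$ defines a homomorphism from this ring to $H^*(P)$. It sends $M$ into $\mathbb Ch$, and hence kills the ideal $(M)^2$.

Modulo $(M)^2$, the equivariant class $(\sum_\rho D_\rho)^{n+1}$ is a lift of the point class times its equivariant integral. That integral is a constant multiple of the barycentre of the anticanonical polytope, which vanishes because $X$ is Kähler–Einstein (see [Wang and Zhu]). By Lemma 1.2(i), $\sum_\rho E_\rho=-K_{P/\mathbb P^1}$. Therefore the CM degree $-(-K_{P/\mathbb P^1})^{n+1}$ of $P$ is zero, as is that of $X\times\mathbb P^1$.

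By [Frey, Theorem 1.2(i)], a Fano degeneration weakly minimizes the CM degree among models of its generic fibre if and only if its central fibre is K-semistable. The variety $X$ is K-polystable by [Berman], so the trivial model is a minimizer. Hence $P$ is a minimizer as well, and $X_0$ is K-semistable.

Two K-semistable limits of the same family degenerate, by special test configurations, to a common K-semistable Fano variety [Blum and Xu, Theorem 1.1]. Since $X$ is K-polystable, this common degeneration is $X$. Thus $X_0$ is a small deformation of $X$, and $X_0\simeq X$ by local rigidity. ∎

For an example, take the projective bundle
$$\mathbb P\bigl(\mathcal O(1,0)^{\oplus b}\oplus\mathcal O(0,1)^{\oplus c}\bigr)\longrightarrow\mathbb P^k\times\mathbb P^l,\qquad 1\le b\le k,\quad 1\le c\le l,$$
of one-dimensional quotients. It is Fano. Its invariant prime divisors have the four classes $(1,0,0)$, $(0,1,0)$, $(-1,0,1)$ and $(0,-1,1)$, which span the four rays of a cone over a quadrilateral. So it is rigid by (i). For $(k,l,b,c)=(1,2,1,1)$, this is the fourfold of [Futaki], which has no Kähler–Einstein metric.

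Finally, if some $D_\rho$ is big, then $\Delta(1)$ has only the trivial facial partition, and Theorem 4.1 gives no information. I do not know whether every smooth toric Fano variety is rigid under Fano deformation.
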